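\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,bm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bS}{\bm{S}}
\newcommand{\tQ}{\tilde Q}

\begin{document}
\begin{center}
{\bfseries\Large Relaxation of Maeda's cellular automaton to the box--ball system\\[2pt]
with many kinds of balls and finite carrier capacity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Maeda's generalized box--ball system, in which a machine with quota $S$ rewrites $M$ kinds of balls, is solved for all initial states. After finitely many steps, $M$ steps of this automaton are shown to equal one step of the box--ball system with $M$ kinds of balls and carrier capacity $MS$. Among the states with any prescribed soliton lengths, the longest transient is exactly $\lceil E/S\rceil-\lceil E/(MS)\rceil$, where $E$ is the conserved energy for that capacity. A monotone quantity tells from a single step whether the transient is over. An extension of the machine gives the same results for every carrier capacity.
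\end{abstract}

\section{Introduction}

In this paper, we determine the relation between two generalizations of the box--ball system (BBS). One is the BBS with $M$ kinds of balls and a carrier of capacity $L$, due to Hatayama \textit{et al}.~\cite{hhiktt}; we denote its time evolution by $T_L$. The other is Maeda's automaton~\cite{maeda}, in which a machine with quota $S$ sweeps the tape and rewrites the balls; we denote one sweep by $\Phi_S$. For $T_L$, the conserved energies $E_l$~\cite{foy,hhiktt} and the linearization~\cite{kosty} are known; see also the review~\cite{ikt}. For $\Phi_S$, Maeda derived an Euler representation and a finite Toda representation. He constructed particular solutions, whose parameters must satisfy a system of inequalities, and computed their asymptotic speeds. He also noticed in examples that $\Phi_S^M$ and $T_{MS}$ sometimes agree and sometimes differ slightly, and suggested that the two systems are connected~\cite[Remark~2.5]{maeda}. This connection and the conserved quantities were left open, and we know of no later treatment of them.

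We prove that $\Phi_S$ conserves all the energies $E_l$ and that, for \emph{every} state $\eta$,
\begin{equation}\label{eq:intro}
 \Phi_S^{\,t+M}\eta=T_{MS}\,\Phi_S^{\,t}\eta
 \qquad\text{whenever}\qquad
 t\ge\left\lceil\frac{E_{MS}(\eta)}{S}\right\rceil-\left\lceil\frac{E_{MS}(\eta)}{MS}\right\rceil .
\end{equation}
If all the balls of $\eta$ are of one kind, the identity fails at every earlier time. Thus $\Phi_S$ is an irreversible system, and on its attractor it is an $M$th root of $T_{MS}$. We characterize this attractor, and we give a solution formula that needs no condition on the initial data.

Two familiar methods enter the proof. Our solution formula uses nonintersecting paths, as do the solutions of the Toda molecule by Nakata~\cite{nakata} and by Kamioka and Takagaki~\cite{kt}, and the loop Schur functions of Lam and Pylyavskyy~\cite{lp}. The idea of separating the solitons by a commuting time evolution is taken from Fukuda, Okado and Yamada~\cite{foy}. The main new step is the estimate of the transient.

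Section~\ref{sec:def} contains the definitions and the main theorem. In Section~\ref{sec:euler}, we solve the initial value problem in the Euler representation and deduce commutation relations. In Section~\ref{sec:toda}, we use them to reduce the finite Toda representation to a cyclic system for the contents of the solitons. In Section~\ref{sec:relax}, we analyze this system and finish the proof. Section~\ref{sec:concl} lists some remaining questions.

\section{Two cellular automata}\label{sec:def}

\subsection{Definition}

We assume $M\ge2$, since $\Phi_S=T_S$ for $M=1$. A \emph{state} is a tape with cells $n\in\mathbb Z$, each carrying a letter from $\{0,1,\dots,M\}$, with finitely many nonzero letters. A letter $k\ge1$ is a \emph{ball of kind $k$}. Let $\Omega$ be the set of states.

A \emph{quota} is an $M$-periodic sequence $\bS=(S_k)_{k\in\mathbb Z}$ of nonnegative integers with
\[
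 L\coloneqq S_1+\dots+S_M\ge1 .
\]
The machine has counters $V^{(k)}$, $k\in\mathbb Z/(M+1)\mathbb Z$. It starts far to the left with $(V^{(0)},\dots,V^{(M)})=(0,S_1,\dots,S_M)$ and moves to the right. At a cell with letter $k$, it acts only if $V^{(k)}>0$. It then replaces the letter by $k-1$ modulo $M+1$ and transfers one unit from $V^{(k)}$ to $V^{(k-1)}$. One sweep defines a map $\Phi_{\bS}\colon\Omega\to\Omega$. It preserves the number of balls, because $V^{(0)}$ finally returns to $0$. Let $\rho_{\bS}(\eta)$ be the number of nonzero letters of $\eta$ that are rewritten in the sweep.

Maeda's map $\Phi_S$ is the case $S_k=S$ for all $k$. We write $\Phi_\infty$ for the case $S=+\infty$. For a general quota, we put $(\sigma\bS)_k\coloneqq S_{k+1}$ and define the orbit of $\eta$ by
\begin{equation}\label{eq:orbit}
 \eta^{(0)}=\eta,\qquad \eta^{(t+1)}=\Phi_{\sigma^t\bS}\,\eta^{(t)},\qquad
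 \rho^{(t)}\coloneqq\rho_{\sigma^t\bS}(\eta^{(t)}).
\end{equation}
This extension allows capacities $L$ that are not multiples of $M$.

\subsection{The BBS with finite carrier capacity}

Order the letters by $1\prec2\prec\dots\prec M\prec0$. A carrier holding $l$ letters, initially all $0$, moves from left to right. At a cell with letter $b$, it exchanges $b$ for the smallest letter that it holds among those $\succ b$. If it holds no letter $\succ b$, it exchanges $b$ for its smallest letter. The resulting state is $T_l\eta$. The \emph{energy} $E_l(\eta)$ is the number of cells at which the first alternative occurs. We use two known facts.
\begin{itemize}
\item[(F1)] The maps $T_l$, $1\le l\le\infty$, are commuting bijections of $\Omega$, and each of them conserves every $E_{l'}$~\cite{foy,hhiktt}.
\item[(F2)] $T_\infty=\Phi_\infty^M$. This is the description of $T_\infty$ as moving the balls of kinds $1,2,\dots,M$ in turn; see \cite[Section~2.4]{hhiktt} and \cite[Remark~2.2]{maeda}.
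\end{itemize}
The \emph{soliton lengths} $Z_1\le\dots\le Z_N$ of $\eta$ are the positive integers such that $E_l(\eta)=\sum_r\min(Z_r,l)$ for all $l$. They will appear explicitly in Section~\ref{sec:toda}.

\subsection{Main result}

For integers $t,E\ge0$, set
\begin{equation}\label{eq:theta}
 \theta_k(t)\coloneqq\sum_{i=0}^{t+\lfloor t/(M-1)\rfloor}S_{k+i},\qquad
 \tau_{\bS}(E)\coloneqq\min\{\,t\ge0:\theta_k(t)\ge E\text{ for all }k\,\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\bS$ be a quota with sum $L$, and let $\eta$ be any state.
\begin{enumerate}
\item[\upshape(i)] $\Phi_{\bS}$ commutes with every $T_l$ and conserves every $E_l$.
\item[\upshape(ii)] We have $\rho^{(0)}\le\rho^{(1)}\le\rho^{(2)}\le\dots\le E_L(\eta)$, and
\[
 \rho^{(t)}=E_L(\eta)\iff\eta^{(t+M)}=T_L\,\eta^{(t)} .
\]
\item[\upshape(iii)] The least $t$ with this property, denoted by $\tau(\eta)$, exists and satisfies $\tau(\eta)\le\tau_{\bS}(E_L(\eta))$.
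\item[\upshape(iv)] If all the balls of $\eta$ are of kind $k$, then $\theta_k(\tau(\eta))\ge E_L(\eta)$. For any prescribed soliton lengths, some state with these lengths attains the bound in {\upshape(iii)}.
\end{enumerate}
\end{theorem}

For Maeda's original automaton, the theorem has the following consequence.

\begin{corollary}\label{cor:const}
Let $S_k=S$ for all $k$. Then \eqref{eq:intro} holds for every state, and its threshold equals $\tau(\eta)$ for every state with only one kind of balls. Moreover,
\[
 \bigcap_{t\ge0}\Phi_S^{\,t}(\Omega)
 =\{\,\eta:\Phi_S^M\eta=T_{MS}\eta\,\}
 =\{\,\eta:\rho_S(\eta)=E_{MS}(\eta)\,\},
\]
and $\Phi_S$ is a bijection of this set.
\end{corollary}

\begin{proof}
The numbers $\theta_k(t)/S=t+1+\lfloor t/(M-1)\rfloor$, $t\ge0$, list in increasing order the positive integers not divisible by $M$. Hence $\tau_{\bS}(E)$ is the number of such integers smaller than $E/S$, which is $\lceil E/S\rceil-\lceil E/(MS)\rceil$. The first assertion now follows from (ii)--(iv).

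The second and third sets coincide by (ii); call them $\mathcal R$. By (i), $\mathcal R$ is invariant under $\Phi_S$ and $T_{MS}^{\pm1}$. Since $\Phi_S^M=T_{MS}$ is a bijection of $\mathcal R$, so is $\Phi_S$. In particular, $\mathcal R\subset\Phi_S^{\,t}(\Omega)$ for all $t$. Conversely, let $\eta=\Phi_S^{\,t}\eta'$ with $t=\tau_{\bS}(E_{MS}(\eta))$. Then $E_{MS}(\eta')=E_{MS}(\eta)$ by (i), and $\eta\in\mathcal R$ by (iii).
\end{proof}

For example, take $M=3$, $S=2$ and the first initial state considered in \cite{maeda}:
\[
\begin{array}{rlrl}
 \eta^{(0)}=&\texttt{11123...113.....}&&\\
 \eta^{(1)}=&\texttt{..11233..123....}&&\\
 \eta^{(2)}=&\texttt{....12233.123...}&&\\
 \eta^{(3)}=&\texttt{.....11223.123..}&\qquad T_6\eta^{(0)}=&\texttt{.....11123.113..}\\
 \eta^{(4)}=&\texttt{.......1123.1233}&\qquad T_6\eta^{(1)}=&\texttt{.......1123.1233}
\end{array}
\]
Dots stand for $0$. Here $E_6=8$, $\rho^{(0)}=6$ and $\rho^{(1)}=8$. Thus $\tau(\eta)=1$, while the bound is $2$.

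\begin{remark}
Unlike $T_L$, the map $\Phi_S$ need not be injective. For $M=2$ and $S=1$, both \texttt{11.}\ and \texttt{12.}\ are mapped to \texttt{.12}.
\end{remark}

\section{Euler representation}\label{sec:euler}

\subsection{General solution}

Number the cells so that all the balls lie in $n\ge1$. Let $U_n^{(k,t)}$ be $1$ if cell $n$ carries the letter $k$ at time $t$, and $0$ otherwise. Let $V_n^{(k,t)}$ be the counter $V^{(k)}$ when the machine reaches cell $n$ in the sweep starting at time $t$. As in \cite{maeda}, the rule becomes
\begin{equation}\label{eq:euler}
\begin{gathered}
 X_n^{(k,t)}=\min\bigl(U_n^{(k,t)},V_n^{(k,t)}\bigr),\\
 U_n^{(k,t+1)}=U_n^{(k,t)}-X_n^{(k,t)}+X_n^{(k+1,t)},\qquad
 V_{n+1}^{(k,t)}=V_n^{(k,t)}-X_n^{(k,t)}+X_n^{(k+1,t)} .
\end{gathered}
\end{equation}
We solve \eqref{eq:euler} for $k\in\mathbb Z$, $n\ge1$, $t\ge0$, with arbitrary data $U_n^{(k,0)}\in\mathbb R$ and $V_1^{(k,t)}\in\mathbb R\cup\{+\infty\}$. No periodicity in $k$ is assumed. It is enough to find
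\[
 F_n^{(k,t)}\coloneqq\sum_{i=0}^{t-1}\sum_{j=1}^{n}X_j^{(k,i)},
\]
because
\begin{equation}\label{eq:UF}
 U_n^{(k,t)}=U_n^{(k,0)}-F_n^{(k,t)}+F_{n-1}^{(k,t)}+F_n^{(k+1,t)}-F_{n-1}^{(k+1,t)} .
\end{equation}

Given $k$, $n$ and $t$, consider the directed graph on the vertices $(m,h)\in\mathbb Z^2$ with $m\ge k$ and $-t\le h\le n-1$. It has the following edges, whenever both ends are vertices:
\[
\begin{array}{lll}
 h<0:&(m,h)\to(m,h+1)\text{ of weight }V_1^{(m,-h-1)},&(m,h)\to(m+1,h+1)\text{ of weight }0;\\[2pt]
 h\ge0:&(m,h)\to(m-1,h)\text{ of weight }U_{h+1}^{(m-1,0)},&(m,h)\to(m-1,h+1)\text{ of weight }0.
\end{array}
\]

\begin{theorem}\label{thm:paths}
$F_n^{(k,t)}$ is the minimum total weight of $n$ vertex-disjoint paths that join $(k+i,-t)$ to $(k,i)$ for $i=0,1,\dots,n-1$.
\end{theorem}

\begin{proof}
Consider the subtraction-free system
\[
 x_n^{(k,t)}=u_n^{(k,t)}+v_n^{(k,t)},\qquad
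 u_n^{(k,t+1)}=u_n^{(k,t)}\frac{x_n^{(k+1,t)}}{x_n^{(k,t)}},\qquad
 v_{n+1}^{(k,t)}=v_n^{(k,t)}\frac{x_n^{(k+1,t)}}{x_n^{(k,t)}} .
\]
Let its data $u>0$ and $v\ge0$ depend on $\epsilon$ so that $-\epsilon\log u\to U$ and $-\epsilon\log v\to V$ as $\epsilon\to+0$. Its solution then tends in the same sense to that of \eqref{eq:euler}. Let $\Lambda$ be the shift $(\Lambda\varphi)(k)=\varphi(k+1)$, and let $u_n^{(t)}$ and $v_n^{(t)}$ act on functions of $k$ by multiplication. Comparison of coefficients gives
\begin{equation}\label{eq:lax}
 (\Lambda+v_{n+1}^{(t)})(\Lambda-u_n^{(t)})=(\Lambda-u_n^{(t+1)})(\Lambda+v_n^{(t)}).
\end{equation}

Put $D_h^{(t)}\coloneqq(\Lambda-u_h^{(t)})\cdots(\Lambda-u_1^{(t)})$ and $D_0^{(t)}\coloneqq1$. Each factor is surjective on functions on $\mathbb Z$. Hence we can choose $\varphi_j^{(0)}$ so that $D_{j-1}^{(0)}\varphi_j^{(0)}$ is a positive function annihilated by $\Lambda-u_j^{(0)}$. Define
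\[
 \varphi_j^{(t+1)}\coloneqq(\Lambda+v_1^{(t)})\varphi_j^{(t)},\qquad
 \psi_j^{(t)}\coloneqq D_{j-1}^{(t)}\varphi_j^{(t)},\qquad
 f_n^{(k,t)}\coloneqq\det\bigl(\varphi_j^{(t)}(k+i-1)\bigr)_{i,j=1}^n .
\]
By \eqref{eq:lax}, $D_h^{(t+1)}\varphi_j^{(t+1)}=(\Lambda+v_{h+1}^{(t)})D_h^{(t)}\varphi_j^{(t)}$. The case $h=j$ shows that $(\Lambda-u_j^{(t)})\psi_j^{(t)}=0$ for all $t$. The case $h=j-1$ then gives $\psi_j^{(t+1)}(k)=x_j^{(k,t)}\psi_j^{(t)}(k)$. Row operations turn the matrix defining $f_n^{(k,t)}$ into the triangular matrix $\bigl((D_{i-1}^{(t)}\varphi_j^{(t)})(k)\bigr)$. Therefore $f_n^{(k,t)}=\prod_{j\le n}\psi_j^{(t)}(k)$, and
\begin{equation}\label{eq:ratio}
 \frac{f_n^{(k,t)}}{f_n^{(k,0)}}=\prod_{i=0}^{t-1}\prod_{j=1}^n x_j^{(k,i)} .
\end{equation}

For $j\le n$, let $g_j(m,h)$ be $\varphi_j^{(-h)}(m)$ if $h\le0$, and $(D_h^{(0)}\varphi_j^{(0)})(m)$ if $h\ge0$. Then $g_j(m,n)=0$ and
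\[
 g_j(m,h)=
 \begin{cases}
  v_1^{(m,-h-1)}g_j(m,h+1)+g_j(m+1,h+1)&\text{if }h<0,\\
  u_{h+1}^{(m-1,0)}g_j(m-1,h)+g_j(m-1,h+1)&\text{if }h\ge0.
 \end{cases}
\]
Iteration gives $\varphi_j^{(t)}(k+i)=\sum_{h=0}^{n-1}P_{i,h}\,g_j(k,h)$. Here $P_{i,h}$ is the sum over the paths from $(k+i,-t)$ to $(k,h)$, with the multiplicative weights $v,u,1$ in place of $V,U,0$. Since $\det(g_j(k,h))=f_n^{(k,0)}$, the ratio \eqref{eq:ratio} equals $\det P$. The graph is planar, with the sources on its bottom side and the sinks on its left side. Disjoint paths must therefore join $(k+i,-t)$ to $(k,i)$. By the Lindstr\"om--Gessel--Viennot lemma~\cite{gv}, $\det P$ is the sum of the weights of these families. Applying $-\epsilon\log$ and letting $\epsilon\to+0$ completes the proof.
\end{proof}

\begin{remark}
The local rule \eqref{eq:euler} coincides with the formula for the combinatorial $R$ matrix of a symmetric tensor crystal and a dual one~\cite[Section~2.2]{koy}. Equation \eqref{eq:lax} is a form of the commutation relation between whirls and curls~\cite{lp}.
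\end{remark}

\subsection{Commutativity}

\begin{proposition}\label{prop:comm}
For every quota $\bS$, we have $\Phi_{\bS}T_\infty=T_\infty\Phi_{\bS}$ and $\rho_{\bS}\circ T_\infty=\rho_{\bS}$. For constant quotas, $\Phi_S\Phi_{S'}=\Phi_{S'}\Phi_S$.
\end{proposition}

\begin{proof}
The determinant $f_n^{(k,2)}$ depends on the boundary data only through the operator $(\Lambda+v_1^{(1)})(\Lambda+v_1^{(0)})$. Put $s_k=\mathrm e^{-S_k/\epsilon}$. Define three $(M+1)$-periodic sequences by their values at $k=0,\dots,M$:
\[
 w=(1,0,\dots,0),\qquad v=(1+s_1,s_1,s_2,\dots,s_M),\qquad v'=(1+s_1,s_2,\dots,s_M,s_1).
\]
Their limits are the initial counters for $\Phi_\infty$, $\Phi_{\bS}$ and $\Phi_{\sigma\bS}$, respectively. They satisfy $w_k+v_{k+1}=v'_k+w_{k+1}$ and $w_kv_k=v'_kw_k$, that is,
\[
 (\Lambda+w)(\Lambda+v)=(\Lambda+v')(\Lambda+w).
\]
By \eqref{eq:ratio}, the compositions $\Phi_\infty\Phi_{\bS}$ and $\Phi_{\sigma\bS}\Phi_\infty$ have the same $F_n^{(k,2)}$. Hence they are equal by \eqref{eq:UF}, and they rewrite the same total number of nonzero letters. Since $\Phi_\infty$ rewrites each ball once, it follows that $\rho_{\bS}=\rho_{\sigma\bS}\circ\Phi_\infty$. Using these two relations $M$ times, together with (F2), gives the first assertion. For a constant quota, $\Lambda+v=\Lambda+w+s_1$, and such operators commute with each other.
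\end{proof}

\section{Finite Toda representation}\label{sec:toda}

\subsection{Free states}

Let $Z_1,\dots,Z_N$ be positive integers. Let $y_r^{(k)}$, $1\le r\le N$, $k\ge1$, be integers such that
\begin{subequations}\label{eq:free}
\begin{gather}
 y_r^{(k)}\le y_r^{(k+1)},\qquad y_r^{(k+M)}=y_r^{(k)}+Z_r,\label{eq:free-a}\\
 y_{r+1}^{(k)}\ge y_r^{(k+M+1)}\qquad(r<N).\label{eq:free-b}
\end{gather}
\end{subequations}
For $k=1,\dots,M$, write the letter $k$ on the cells $y_r^{(k)}\le n<y_r^{(k+1)}$, and write $0$ elsewhere. We call such a state \emph{free}. Its $r$th \emph{soliton} is an ascending block of length $Z_r$, with
\[
 Q_r^{(k)}\coloneqq y_r^{(k+1)}-y_r^{(k)}
\]
balls of kind $k$. The state and the lengths determine the data $y$. Letting $k\to\infty$ in \eqref{eq:free-b} shows that $Z_1\le\dots\le Z_N$.

The next lemma is a form of the known resolution into solitons under $T_\infty$~\cite{tns}. We include a proof because solitons of equal length may stay close together, so that we need the precise inequality \eqref{eq:free-b}.

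\begin{lemma}\label{lem:resolve}
For every state $\eta$, the state $T_\infty^K\eta$ is free for all large $K$.
\end{lemma}

\begin{proof}
Cut $\eta$ into ascending blocks of balls, separated by gaps of zeros that may be empty. Under $\Phi_\infty$, each block loses its $1$'s at the left end, has its other letters lowered, and gains some $M$'s from the gap on its right. We thus obtain a decomposition with the same number of blocks, if empty blocks are allowed. The total length of the first $r$ blocks decreases by the value of $V^{(0)}$ at the end of the $r$th gap.

These totals are nonnegative integers, so they are constant after $KM$ sweeps if $K$ is large. From then on, each block gains as many $M$'s as it loses $1$'s. Let $y_r^{(k)}$ be the left end of the $r$th block after $KM+k-1$ sweeps. Then \eqref{eq:free-a} holds, and these data describe $\Phi_\infty^{KM}\eta=T_\infty^K\eta$. The new $M$'s of each sweep lie in the old gap, so $y_r^{(k+1)}+Z_r\le y_{r+1}^{(k)}$, which is \eqref{eq:free-b}. The lengths are therefore nondecreasing, and any empty blocks come first and can be discarded.
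\end{proof}

\subsection{Time evolution of free states}

\begin{lemma}\label{lem:T}
For a free state, put $\ell_r=\min(Z_r,l)$. Then $E_l=\sum_r\ell_r$, and the image under $T_l$ is the free state with data $y_r^{(k)}+\ell_r$.
\end{lemma}

\begin{proof}
The new data satisfy \eqref{eq:free} because $\ell_r\le\ell_{r+1}$. We show by induction on the cell $n$ that the carrier puts down each ball of soliton $r$ exactly $\ell_r$ cells after picking it up. Since $\ell_{r-1}\le Z_r$, the induction hypothesis implies that the carrier holds no ball of an earlier soliton once it has passed soliton $r$.

If cell $n$ is empty, the balls in the carrier form a final segment, possibly empty, of the preceding soliton. The carrier puts down the first of them, if there is one.

Suppose that $n$ is one of the first $\ell_r$ cells of soliton $r$ and carries the letter $b$. The carrier holds fewer than $l$ balls of soliton $r$, and none of them is $\succ b$. If it holds no other ball, it puts down $0$. Otherwise it also holds the final segment of soliton $r-1$ that starts at the cell $p=n-\ell_{r-1}$. Let $k$ be the kind of the ball from $p$. Then $n\le p+Z_{r-1}<y_{r-1}^{(k+M+1)}\le y_r^{(k)}$. Hence $b\prec k$, and the carrier puts down $k$. In both cases, the cell contributes to $E_l$.

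If $n$ is a later cell of soliton $r$, then $\ell_r=l$ and the carrier is filled with the preceding $l$ balls of this soliton. It puts down the first of them, and the cell does not contribute to $E_l$.
\end{proof}

\begin{lemma}\label{lem:Phi}
For a free state, define sequences that are $M$-periodic in $k$ by
\[
 A_1^{(k)}=S_k,\qquad \tQ_r^{(k)}=\min(Q_r^{(k)},A_r^{(k)}),\qquad
 A_{r+1}^{(k)}=A_r^{(k)}-\tQ_r^{(k)}+\tQ_r^{(k+1)} .
\]
Then the image under $\Phi_{\bS}$ is the free state with data $y_r^{(k)}+\tQ_r^{(k)}$.
\end{lemma}

\begin{proof}
Suppose that the machine reaches soliton $r$ with counters $(0,A_r^{(1)},\dots,A_r^{(M)})$. The letters ascend, so $V^{(k)}$ is unchanged until the letters $k$ are read. Thus the first $\tQ_r^{(k)}$ of them are rewritten. By \eqref{eq:free-b} with $k=1$, the next gap has at least $Q_r^{(1)}\ge\tQ_r^{(1)}$ cells. Its first $\tQ_r^{(1)}$ cells become $M$, and the counters become $(0,A_{r+1}^{(1)},\dots,A_{r+1}^{(M)})$. This gives the stated data.

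The new data satisfy \eqref{eq:free-a} because $0\le\tQ_r^{(k)}\le Q_r^{(k)}$. Since $A_{r+1}^{(k)}\ge\tQ_r^{(k+1)}$, we also have
\begin{align*}
 y_{r+1}^{(k)}+\tQ_{r+1}^{(k)}
 &=\min\bigl(y_{r+1}^{(k+1)},\,y_{r+1}^{(k)}+A_{r+1}^{(k)}\bigr)\\
 &\ge\min\bigl(y_r^{(k+M+2)},\,y_r^{(k+M+1)}+\tQ_r^{(k+1)}\bigr)
 =y_r^{(k+M+1)}+\tQ_r^{(k+M+1)},
\end{align*}
which is \eqref{eq:free-b}.
\end{proof}

On free states, $T_l$ translates each soliton by an amount that depends only on its length. The map $\Phi_{\bS}$ preserves the lengths, and its increments $\tQ$ do not depend on the positions. So Theorem~\ref{thm:main}~(i) holds for free states. The bijection $T_\infty^K$ commutes with $\Phi_{\bS}$ and $T_l$ and conserves $E_l$. By Lemma~\ref{lem:resolve}, part (i) therefore holds for all states.

By (F1) and Proposition~\ref{prop:comm}, replacing $\eta$ by $T_\infty^K\eta$ changes neither $\rho^{(t)}$, nor $E_L$, nor the validity of $\eta^{(t+M)}=T_L\eta^{(t)}$. It also preserves the number of balls of each kind. \emph{In proving {\upshape(ii)--(iv)}, we may thus assume that $\eta$ is free.} The orbit \eqref{eq:orbit} is then given by $y_r^{(k,t+1)}=y_r^{(k,t)}+\tQ_r^{(k,t)}$, where
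\begin{equation}\label{eq:cyclic}
\begin{gathered}
 \tQ_r^{(k,t)}=\min\bigl(Q_r^{(k,t)},A_r^{(k,t)}\bigr),\qquad A_1^{(k,t)}=S_{k+t},\\
 Q_r^{(k,t+1)}=Q_r^{(k,t)}-\tQ_r^{(k,t)}+\tQ_r^{(k+1,t)},\qquad
 A_{r+1}^{(k,t)}=A_r^{(k,t)}-\tQ_r^{(k,t)}+\tQ_r^{(k+1,t)} .
\end{gathered}
\end{equation}
All the variables in \eqref{eq:cyclic} are nonnegative and $M$-periodic in $k$. Over one period, $\sum_kQ_r^{(k,t)}=Z_r$ and $\sum_kA_r^{(k,t)}=L$.

\begin{remark}
System \eqref{eq:cyclic} is \eqref{eq:euler} again, with one site for each soliton and with period $M$ instead of $M+1$. Hence $y_r^{(k,t)}=y_r^{(k,0)}+F_r^{(k,t)}-F_{r-1}^{(k,t)}$, where $F$ is given by Theorem~\ref{thm:paths} with the weights $Q_r^{(k,0)}$ and $S_{k+t}$. This solves the evolution of the soliton data for arbitrary contents of the solitons.
\end{remark}

\section{Relaxation}\label{sec:relax}

\subsection{Monotonicity}

Among the balls of kind $k$ in the first $r$ solitons at time $t$, the numbers that are and are not rewritten are
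\[
 G_r^{(k,t)}\coloneqq\sum_{j=1}^r\tQ_j^{(k,t)},\qquad
 Y_r^{(k,t)}\coloneqq\sum_{j=1}^r\bigl(Q_j^{(k,t)}-\tQ_j^{(k,t)}\bigr),
\]
respectively. Both vanish for $r=0$ and are nondecreasing in $r$. From \eqref{eq:cyclic},
\begin{gather}
 A_r^{(k,t)}=S_{k+t}-G_{r-1}^{(k,t)}+G_{r-1}^{(k+1,t)},\label{eq:AG}\\
 G_r^{(k,t)}=\min\bigl(G_{r-1}^{(k,t)}+Q_r^{(k,t)},\;S_{k+t}+G_{r-1}^{(k+1,t)}\bigr).\label{eq:G}
\end{gather}

\begin{lemma}
For all $r$, $k$ and $t\ge0$,
\begin{equation}\label{eq:mono}
 Y_r^{(k,t)}-Y_r^{(k,t+1)}=G_r^{(k,t+1)}-G_r^{(k+1,t)}\ge0 .
\end{equation}
In particular,
\begin{equation}\label{eq:zero}
 Y_r^{(k,t)}=0\quad\Longrightarrow\quad Y_r^{(k,t+1)}=0\ \text{ and }\ G_r^{(k,t+1)}=G_r^{(k+1,t)} .
\end{equation}
\end{lemma}

\begin{proof}
Summing the equation for $Q_j^{(k,t+1)}$ over $j\le r$ gives the equality. We prove the inequality for all $k$ by induction on $r$. The two arguments of the minimum \eqref{eq:G} for $G_r^{(k,t+1)}$ satisfy
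\begin{align*}
 G_{r-1}^{(k,t+1)}+Q_r^{(k,t+1)}&\ge G_{r-1}^{(k+1,t)}+\tQ_r^{(k+1,t)}=G_r^{(k+1,t)},\\
 S_{k+t+1}+G_{r-1}^{(k+1,t+1)}&\ge S_{k+1+t}+G_{r-1}^{(k+2,t)}\ge G_r^{(k+1,t)} .\qedhere
\end{align*}
\end{proof}

Put $\rho_r^{(t)}\coloneqq\sum_{k=1}^MG_r^{(k,t)}$, so that $\rho^{(t)}=\rho_N^{(t)}$. By \eqref{eq:mono}, $\rho_r^{(t)}$ is nondecreasing in $t$. Moreover,
\begin{equation}\label{eq:cap}
 \sum_{k=1}^M\tQ_j^{(k,t)}\le\ell_j\coloneqq\min(Z_j,L),
\end{equation}
with equality if the differences $Q_j^{(k,t)}-A_j^{(k,t)}$ are all $\ge0$ or all $\le0$. Hence $\rho_r^{(t)}\le\ell_1+\dots+\ell_r$. If equality holds, we say that the first $r$ solitons are \emph{relaxed} at time $t$. In that case, \eqref{eq:cap} is an equality for all $j\le r$ at all times $t'\ge t$. The sum of \eqref{eq:mono} over $k$ then vanishes, so $G_j^{(k,t'+1)}=G_j^{(k+1,t')}$. With \eqref{eq:AG}, this gives
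\begin{equation}\label{eq:rotate}
 \tQ_j^{(k,t'+1)}=\tQ_j^{(k+1,t')},\qquad A_{r+1}^{(k,t'+1)}=A_{r+1}^{(k+1,t')}\qquad(j\le r,\ t'\ge t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(ii)]
We have shown that $\rho^{(t)}$ is nondecreasing and at most $\sum_r\ell_r=E_L$. By Lemmas~\ref{lem:T} and~\ref{lem:Phi}, the identity $\eta^{(t+M)}=T_L\eta^{(t)}$ is equivalent to
\begin{equation}\label{eq:shift}
 \sum_{i=0}^{M-1}\tQ_r^{(k,t+i)}=\ell_r\qquad\text{for all $r$ and $k$}.
\end{equation}
If $\rho^{(t)}=E_L$, then by \eqref{eq:rotate} the left side is $\sum_i\tQ_r^{(k+i,t)}=\ell_r$. Conversely, summing \eqref{eq:shift} over $r$ and $k$ gives $\rho^{(t)}+\dots+\rho^{(t+M-1)}=ME_L$, which forces $\rho^{(t)}=E_L$.
\end{proof}

\subsection{Upper bound for the transient}

First we show that one more soliton costs at most $M-1$ steps. The argument is of the annihilation type familiar from rule 184 and the ultradiscrete Burgers equation; compare~\cite{nt}.

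\begin{lemma}\label{lem:one}
If the first $r-1$ solitons are relaxed at time $t$, then the first $r$ solitons are relaxed at time $t+M-1$.
\end{lemma}

\begin{proof}
Put $d^{(k,t')}=Q_r^{(k,t')}-A_r^{(k,t')}$. For $t'\ge t$, equations \eqref{eq:cyclic} and \eqref{eq:rotate} give
\[
 d^{(k,t'+1)}=\max\bigl(d^{(k,t')},0\bigr)+\min\bigl(d^{(k+1,t')},0\bigr).
\]
Let $t_1=t+M-1$, and suppose that $d^{(k,t_1)}>0>d^{(k',t_1)}$. Going backward in time, we find $d^{(k,t_1-i)}>0>d^{(k'+i,t_1-i)}$ for $0\le i\le M-1$. This is impossible when $k'+i\equiv k\pmod M$. Hence equality holds in \eqref{eq:cap} for $j=r$ at time $t_1$.
\end{proof}

This lemma already gives $\tau(\eta)\le(M-1)N$. For the sharp bound, the short solitons must be treated together. Fix $k$ and define
\begin{equation}\label{eq:b}
 b_i=0\quad(i<0),\qquad b_i=S_{k+i}+b_{i-M+1}\quad(i\ge0).
\end{equation}
The $M-1$ terms $b_t,\dots,b_{t-M+2}$ add up to $\sum_{i=0}^tS_{k+i}$. By the periodicity of $\bS$,
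\[
 b_{t-M+1}=\sum_{p=1}^{\lfloor t/(M-1)\rfloor}S_{k+t-p(M-1)}=\sum_{p=1}^{\lfloor t/(M-1)\rfloor}S_{k+t+p}.
\]
Therefore
\begin{equation}\label{eq:btheta}
 b_t+b_{t-1}+\dots+b_{t-M+1}=\theta_k(t).
\end{equation}

\begin{lemma}\label{lem:short}
Suppose that $Z_1,\dots,Z_m\le L$ and that the first $m$ solitons are not relaxed at time $t$. Then $\rho_m^{(t)}\ge\theta_k(t)$ for some $k$.
\end{lemma}

\begin{proof}
Since $\rho_m^{(t)}<Z_1+\dots+Z_m$, we can fix $k$ with $Y_m^{(k,t)}>0$. We follow the leftmost ball of kind $k$ that is not rewritten. For $0\le i\le t$, let $r_i$ be the least $r$ with $Y_r^{(k,i)}>0$. By \eqref{eq:mono}, these numbers exist and $r_0\le r_1\le\dots\le r_t\le m$. In soliton $r_i$ we have $\tQ_{r_i}^{(k,i)}=A_{r_i}^{(k,i)}<Q_{r_i}^{(k,i)}$. Thus, by \eqref{eq:AG},
\begin{equation}\label{eq:a}
 a_i\coloneqq G_{r_i}^{(k,i)}=S_{k+i}+G_{r_i-1}^{(k+1,i)} .
\end{equation}

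We claim that
\begin{equation}\label{eq:advance}
 r_{i+M-1}>r_i\qquad\text{for }0\le i\le t-M+1 .
\end{equation}
Suppose instead that $r_i=\dots=r_{i+M-1}=r$. For $i\le j\le i+M-1$ we have $Y_{r-1}^{(k,j)}=0$, so \eqref{eq:AG} and \eqref{eq:zero} give $\tQ_r^{(k,j)}=S_{k+j}+G_{r-1}^{(k,j+1)}-G_{r-1}^{(k,j)}$. Summing over $j$ and using \eqref{eq:mono} $M$ times, we obtain
\begin{equation}\label{eq:flow}
 \sum_{j=i}^{i+M-1}\tQ_r^{(k,j)}=L+G_{r-1}^{(k,i+M)}-G_{r-1}^{(k,i)}\ge L .
\end{equation}
On the other hand, for every $c$ and every $p\ge0$,
\[
 \sum_{j=i}^{i+p-1}\tQ_r^{(c,j)}+Q_r^{(c,i+p)}
 =Q_r^{(c,i)}+\sum_{j=i}^{i+p-1}\tQ_r^{(c+1,j)}
 \le\sum_{j=0}^{p}Q_r^{(c+j,i)} .
\]
The equality comes from \eqref{eq:cyclic}. The inequality follows by induction on $p$: bound the last term $\tQ_r^{(c+1,i+p-1)}$ by $Q_r^{(c+1,i+p-1)}$, and apply the case $(c+1,p-1)$. Now take $c=k$ and $p=M-1$. The right side is $Z_r$. The left side exceeds $L$, by \eqref{eq:flow} and $Q_r^{(k,i+M-1)}>\tQ_r^{(k,i+M-1)}$. This contradicts $Z_r\le L$ and proves \eqref{eq:advance}.

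For $M-1\le i\le t$, using \eqref{eq:mono} $M-1$ times and then \eqref{eq:advance}, we find
\[
 G_{r_i-1}^{(k+1,i)}\ge G_{r_i-1}^{(k,i-M+1)}\ge a_{i-M+1}.
\]
Comparison of \eqref{eq:a} with \eqref{eq:b} now shows that $a_i\ge b_i$ for $0\le i\le t$. For $0\le c\le t$, \eqref{eq:mono} gives $G_m^{(k-c,t)}\ge G_m^{(k,t-c)}\ge a_{t-c}\ge b_{t-c}$. For $c>t$, the inequality $G_m^{(k-c,t)}\ge b_{t-c}$ is trivial. Summing over $c=0,\dots,M-1$ and using \eqref{eq:btheta} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iii)]
Let $m$ be the number of solitons of length at most $L$, and put $E'=Z_1+\dots+Z_m$. Then $E_L=E'+(N-m)L$. The first $m$ solitons are relaxed at time $t=\tau_{\bS}(E')$, since otherwise Lemma~\ref{lem:short} would give $E'>\rho_m^{(t)}\ge\theta_k(t)\ge E'$. By Lemma~\ref{lem:one},
\[
 \tau(\eta)\le\tau_{\bS}(E')+(N-m)(M-1).
\]
It remains to check that $\tau_{\bS}(E+L)=\tau_{\bS}(E)+M-1$ for all $E\ge0$. For $t\le M-2$ we have $\theta_k(t)\le L-S_{k-1}$, which is less than $L$ for some $k$. Thus $\tau_{\bS}(E+L)\ge M-1$. The identity now follows from $\theta_k(t+M-1)=\theta_k(t)+L$.
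\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:main}~(iv)]
Let all the balls of $\eta$ be of kind $k$. For $c\not\equiv k\pmod M$, we have $G_N^{(c,0)}=Y_N^{(c,0)}=0$. Hence $G_N^{(c,t+1)}=G_N^{(c+1,t)}$ for all $t$, by \eqref{eq:zero}. Put $a_i=G_N^{(k,i)}$ for $i\ge0$, and $a_i=0$ for $i<0$. Then
\[
 G_N^{(k-c,t)}=a_{t-c}\qquad(0\le c\le M-1).
\]
By \eqref{eq:G}, $a_i\le S_{k+i}+G_N^{(k+1,i)}=S_{k+i}+a_{i-M+1}$ for $i\ge0$. Therefore $a_i\le b_i$, and \eqref{eq:btheta} gives $\rho^{(t)}\le\theta_k(t)$. At $t=\tau(\eta)$, this reads $E_L(\eta)\le\theta_k(\tau(\eta))$.

Each $\theta_k$ is nondecreasing, so $\tau_{\bS}(E)=\max_k\min\{t:\theta_k(t)\ge E\}$. Given lengths $Z_1\le\dots\le Z_N$, choose $k$ attaining this maximum for $E=\sum_r\min(Z_r,L)$. Blocks of balls of kind $k$ with these lengths, placed in this order with large gaps, form a free state. This state attains the bound.
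\end{proof}

\begin{remark}
Maeda also lets the constant quota depend on time. The maps $\Phi_S$ commute with each other by Proposition~\ref{prop:comm}, so the state depends only on how often each value of $S$ has been used. Once a value $S$ has been used $\lceil E_{MS}/S\rceil-\lceil E_{MS}/(MS)\rceil$ times, any $M$ further uses of it amount to one application of $T_{MS}$.
\end{remark}

\begin{remark}
Parts (i)--(iii) of Theorem~\ref{thm:main}, and the inequality in (iv), also hold for boxes of arbitrary capacities $\sum_{k=0}^MU_n^{(k,t)}=\Delta_n\ge1$. Here $\Phi_{\bS}$ is defined by \eqref{eq:euler}, and $T_l$ and $E_l$ are defined as in \cite{hhiktt}, where (F1) and the factorization (F2) are given in this generality. Section~\ref{sec:euler} did not use $\Delta_n=1$. Each assertion involves finitely many sweeps at a time, and so only a finite part of the tape. We may therefore set $\Delta_n=1$ to the right of that part. For large $K$, all the balls of $T_\infty^K\eta$ lie in the boxes of capacity one, where Sections~\ref{sec:toda} and~\ref{sec:relax} apply.
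\end{remark}

\section{Concluding remarks}\label{sec:concl}

We have solved Maeda's automaton for arbitrary initial states and shown that it relaxes, in a sharply bounded time, to an $M$th root of the BBS of Hatayama \textit{et al}. The small differences observed in \cite{maeda} arise during the transient, when the machine changes the contents of the solitons irreversibly while keeping their lengths. Afterward $\eta^{(t+qM)}=T_L^{\,q}\eta^{(t)}$ for all $q\ge0$, so the known linearization of $T_L$~\cite{kosty} describes the rest of the orbit.

If all the lengths are at most $L$, then by \eqref{eq:AG} a free state is relaxed at time $0$ exactly when
\[
 Q_r^{(k)}\le S_k+\sum_{j<r}\bigl(Q_j^{(k+1)}-Q_j^{(k)}\bigr)\qquad\text{for all $r$ and $k$}.
\]
These inequalities have the form of the level $L$ restriction on paths for $\widehat{\mathfrak{sl}}_M$. The distinction between short and long solitons also resembles the theory of crystals with core~\cite{kk}. It is natural to ask whether Theorem~\ref{thm:main} has an analogue for other affine types. Another open question is the typical length of the transient when the initial state is random.

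\begin{thebibliography}{99}\small
\bibitem{hhiktt} G. Hatayama, K. Hikami, R. Inoue, A. Kuniba, T. Takagi and T. Tokihiro, The $A^{(1)}_M$ automata related to crystals of symmetric tensors, \textit{J. Math. Phys.} \textbf{42} (2001), 274--308.
\bibitem{maeda} K. Maeda, Another generalization of the box--ball system with many kinds of balls, arXiv:1803.03975 (2018).
\bibitem{foy} K. Fukuda, M. Okado and Y. Yamada, Energy functions in box ball systems, \textit{Int. J. Mod. Phys. A} \textbf{15} (2000), 1379--1392.
\bibitem{kosty} A. Kuniba, M. Okado, R. Sakamoto, T. Takagi and Y. Yamada, Crystal interpretation of Kerov--Kirillov--Reshetikhin bijection, \textit{Nucl. Phys. B} \textbf{740} (2006), 299--327.
\bibitem{ikt} R. Inoue, A. Kuniba and T. Takagi, Integrable structure of box--ball systems: crystal, Bethe ansatz, ultradiscretization and tropical geometry, \textit{J. Phys. A} \textbf{45} (2012), 073001.
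\bibitem{nakata} Y. Nakata, Solutions to the ultradiscrete Toda molecule equation expressed as minimum weight flows of planar graphs, arXiv:1102.1239 (2011).
\bibitem{kt} S. Kamioka and T. Takagaki, Combinatorial expressions of the solutions to initial value problems of the discrete and ultradiscrete Toda molecules, arXiv:1303.4173 (2013).
\bibitem{lp} T. Lam and P. Pylyavskyy, Total positivity in loop groups, I: Whirls and curls, \textit{Adv. Math.} \textbf{230} (2012), 1222--1271.
\bibitem{gv} I. Gessel and G. Viennot, Binomial determinants, paths, and hook length formulae, \textit{Adv. Math.} \textbf{58} (1985), 300--321.
\bibitem{koy} A. Kuniba, M. Okado and Y. Yamada, Box--ball system with reflecting end, arXiv:nlin/0411044 (2004).
\bibitem{tns} T. Tokihiro, A. Nagai and J. Satsuma, Proof of solitonical nature of box and ball systems by means of inverse ultra-discretization, \textit{Inverse Problems} \textbf{15} (1999), 1639--1662.
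\bibitem{nt} K. Nishinari and D. Takahashi, Analytical properties of ultradiscrete Burgers equation and rule-184 cellular automaton, \textit{J. Phys. A} \textbf{31} (1998), 5439--5450.
\bibitem{kk} S.-J. Kang and M. Kashiwara, Quantized affine algebras and crystals with core, \textit{Commun. Math. Phys.} \textbf{195} (1998), 725--740.
\end{thebibliography}
\end{document}
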